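\documentclass[twocolumn,pre,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\leff}{\lambda_{\mathrm{eff}}}

\begin{document}

\title{Exact Localization Thresholds and Critical Behavior in Two-Channel
Aubry-Andr\'e Systems at Arbitrary Inter-Channel Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study two Aubry-Andr\'e chains with potential strengths
$\lambda_1\ge\lambda_2>0$, joined by a hopping $\tilde t$. We prove that at
every energy in the spectrum the inverse localization length equals
$\max(0,\ln\leff)$ for some $\leff$ between $\lambda_2$ and $\lambda_1$. This
holds for every $\tilde t$ and every irrational modulation parameter $b$. For
almost every $b$ and phase, the spectrum is pure point if $\lambda_2>1$ and
purely absolutely continuous if $\lambda_1<1$. Earlier rigorous results for
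the asymmetric model required weak coupling or strong potentials. Whenever the
band center lies in the spectrum, its two Lyapunov exponents are exactly those
of the uncoupled chains, and the critical exponent is $\nu=1$. The recently
reported line $\lambda_1+\lambda_2\approx0.5$, with $\nu\approx0.5$, therefore
marks the entry of $E=0$ into a spectral gap and is not a localization
transition. At strong coupling the phase boundary tends to
$\lambda_1+\lambda_2=2$. The proof combines a two-channel Chambers formula
with a signature count at imaginary momentum and phase.
\end{abstract}

\maketitle

\section{Introduction}

Whether a wave travels through a nonperiodic medium or is trapped by it has
been a central question since the work of Anderson \cite{Anderson}.
Quasiperiodic lattices allow both outcomes in one dimension. The standard
example is the Aubry-Andr\'e (AA) chain \cite{AA},
\begin{equation}
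\psi_{n+1}+\psi_{n-1}+2\lambda\cos2\pi(\theta+nb)\,\psi_n=E\psi_n ,
\end{equation}
with $b$ irrational. On its spectrum, the Lyapunov exponent is \cite{BJ}
\begin{equation}\label{eq:AA}
L_\lambda(E)=\ln^+|\lambda|,\qquad \ln^+x=\max(0,\ln x).
\end{equation}
For typical $b$ and $\theta$, the states are extended when $|\lambda|<1$ and
localized when $|\lambda|>1$ \cite{Jito}. The localization length
$\xi=1/L_\lambda$ diverges at the transition with exponent $\nu=1$.

A system with two channels has two nonnegative Lyapunov exponents,
$\gamma_1\ge\gamma_2$. The smaller one sets the localization length,
$\xi=1/\gamma_2$, and it is the harder one to control. Herman's subharmonicity
method \cite{Herman} bounds $\gamma_1$ and $\gamma_1+\gamma_2$ from below, but
these two bounds say nothing about $\gamma_2$.

Coupled AA chains have been approached from several sides. Sil et al.\
\cite{Sil} and Rossignolo and Dell'Anna \cite{RD} solved ladders with equal
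potentials, which separate into independent chains. Li and Das Sarma
\cite{LDS} studied mobility edges of an AA chain attached to a clean one. Lin
et al.\ \cite{Lin} found numerically that coupling a localized chain to an
extended one produces critical states. Pouranvari \cite{P} computed the
largest exponent for strengths $\lambda_1,\lambda_2$ and inter-channel hopping
$\tilde t$. For $E=0$ and equal hopping amplitudes, that work reported a
transition at $\lambda_1+\lambda_2\approx0.5$ with $\nu\approx0.5$.

Among rigorous works, Goldsheid and Sorets \cite{GS} and Duarte and Klein
\cite{DK} proved positivity of the exponents on strips with strong potentials.
The closest results are those of Han and Schlag \cite{HS}. They proved that a
positive smallest exponent implies localization, and in their Sec.~8 they
treated the present model for \emph{small} $\tilde t$. There they obtained
localization when both strengths exceed $1$, and $\gamma_2=0$ on the spectrum,
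with absolutely continuous spectrum present, when both are below $1$. They
also showed that the two spectral types coexist for very unequal strengths.

The present work needs no small or large parameter. For
$\lambda_1\ge\lambda_2>0$, its main result is the two-channel counterpart of
Eq.~\eqref{eq:AA},
\begin{equation}\label{eq:main}
\ln^+\lambda_2\le\gamma_2(E)\le\ln^+\lambda_1 ,
\end{equation}
valid on the whole spectrum for every $\tilde t$ and every irrational $b$. We
also find both exponents at the band center, locate the transition at strong
coupling, and determine the spectral type. These results replace the phase
boundary and the critical exponent of Ref.~\cite{P}.

Section~\ref{sec:model} defines the model and develops the method.
Section~\ref{sec:results} states and proves the results, and
Sec.~\ref{sec:conclusion} summarizes them and lists what remains open.

\section{Model and Method}\label{sec:model}

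We set the intra-channel hopping to $1$. Its sign can be changed by
$\psi_n\to(-1)^n\psi_n$. With $\psi_n\in\mathbb C^2$ and
$\Lambda=\mathrm{diag}(\lambda_1,\lambda_2)$, the Hamiltonian is
\begin{multline}
(H_\theta\psi)_n=\psi_{n+1}+\psi_{n-1}\\
+[2\cos2\pi(\theta+nb)\,\Lambda+\tilde t\sigma_x]\psi_n .
\end{multline}
Unless stated otherwise, $\lambda_1\ge\lambda_2>0$. For irrational $b$ the
spectrum $\Sigma$ does not depend on $\theta$.

With $W=\tilde t\sigma_x-E$, the transfer matrix is
\begin{equation}\label{eq:T}
T(\theta)=\begin{pmatrix}-2\cos(2\pi\theta)\Lambda-W&-I\\ I&0\end{pmatrix}.
\end{equation}
It preserves the symplectic form
$\Omega=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. We put
$T_N(\theta)=T(\theta+(N-1)b)\cdots T(\theta)$ and define
\begin{align}
\gamma_1&=\lim_{N\to\infty}\frac1N\int_0^1\ln\|T_N\|\,d\theta,\\
\gamma_1+\gamma_2&=\lim_{N\to\infty}\frac1N\int_0^1
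\ln\|{\wedge^2}T_N\|\,d\theta .
\end{align}
The quantity estimated in Ref.~\cite{P}, at $\theta=0$ and finite $N$, is
$\gamma_1$.

We use the continuity theorem of Avila, Jitomirskaya and Sadel
\cite[Theorem~1.5]{AJS}. It states that all Lyapunov exponents of an analytic
matrix function of $\theta$, invertible or not, are jointly continuous in the
function and in $b$ at every irrational $b$. Rational approximants of $b$ are
allowed.

\subsection{Classification of Energies}

The Aubry dual of $H_\theta$ is
\begin{multline}
(\hat H_ku)_m=\Lambda(u_{m+1}+u_{m-1})\\
+[2\cos2\pi(k+mb)+\tilde t\sigma_x]u_m .
\end{multline}
A summable eigenvector $u$ of $\hat H_k$ gives a Bloch wave of $H_\theta$ at
the same energy,
\begin{equation}\label{eq:bloch}
\psi_n=e^{2\pi ink}f(\theta+nb),\quad f(\theta)=\sum_mu_me^{2\pi im\theta}.
\end{equation}
In the variable $\Lambda^{1/2}u$, the dual equation has the transfer matrix
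\eqref{eq:T} with
\begin{equation}\label{eq:dual}
(\Lambda,W)\to(\Lambda^{-1},\Lambda^{-1/2}W\Lambda^{-1/2}).
\end{equation}
We denote its exponents by $\hat\gamma_1\ge\hat\gamma_2$.

As usual, we call $E\in\Sigma$ \emph{localized} if $\gamma_2>0$,
\emph{extended} if $\hat\gamma_2>0$, and \emph{critical} if both vanish.
Section~\ref{sec:b} relates the first two terms to spectral types. The
condition $E\in\Sigma$ matters. In a gap the Green's function decays
exponentially and $\gamma_2>0$, although there are no states.

\subsection{Using Periodic Approximants}

In this subsection and the next, $b=p/q$ is a reduced fraction with $q$ odd,
and $W$ is \emph{any} real symmetric matrix. The results therefore apply to
the dual model too.

Let $\omega=e^{2\pi ip/q}$. On $q$-periodic sequences, define
\[
(U\varphi)_n=\varphi_{n+1},\quad (V\varphi)_n=\omega^n\varphi_n,\quad
(R\varphi)_n=\varphi_{-n}.
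\]
The $2q\times2q$ Bloch matrix is
\begin{multline}
h(z,w)=(zU+z^{-1}U^{-1})\otimes I\\
+(wV+w^{-1}V^{-1})\otimes\Lambda+I\otimes W .
\end{multline}
We write
\[
X=z^q+z^{-q},\quad Y=w^q+w^{-q},\quad \mu_j=\lambda_j^q .
\]
The first lemma extends the formula of Chambers \cite{Chambers} to two
channels.

\begin{lemma}\label{lem:chambers}
There are real numbers $A,B,C$ such that $\det h(z,w)=P(X,Y)$, where
\begin{equation}\label{eq:P}
P=(X+\mu_1Y)(X+\mu_2Y)+AX+BY+C .
\end{equation}
The polynomial of the dual model is $P(Y,X)/\mu_1\mu_2$.
\end{lemma}

\begin{proof}
Conjugation by $V$ and by $U$ shows that $\det h$ is invariant under
$z\to\omega z$ and under $w\to\omega w$. Transposition inverts $z$ alone,
while conjugation by $R$ inverts both $z$ and $w$. Hence $\det h$ is a
polynomial in $X$ and $Y$.

Every monomial $z^iw^j$ in $\det h$ has $|i|+|j|\le2q$, so this polynomial has
degree at most two. For odd $q$, the terms with $i+j=2q$ are
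\[
\prod_{j=1,2}\det(zU+\lambda_jwV)=\prod_{j=1,2}(z^q+\mu_jw^q),
\]
which fixes the quadratic part. The coefficients are real because $h$ is
Hermitian for $|z|=|w|=1$. The discrete Fourier transform maps $(U,V)$ to
$(V,U^{-1})$. Together with Eq.~\eqref{eq:dual}, this gives the dual
polynomial.
\end{proof}

The sizes of the coefficients determine the exponents. Define
\begin{align}
M_0&=\max(1,\mu_1,\mu_1\mu_2,|A|,|B|),\nonumber\\
M&=\max(M_0,|C|),\nonumber\\
D&=\min\bigl(M/\mu_1,\;M/|A|,\;\sqrt M\bigr),\label{eq:D}\\
\hat D&=\min\bigl(M/\mu_1,\;M/|B|,\;\sqrt{M/\mu_1\mu_2}\bigr),\nonumber
\end{align}
with $M/0=\infty$. We write $x\asymp y$ if $x/y$ lies between two positive
absolute constants.

\begin{lemma}\label{lem:exp}
We have $e^{q(\gamma_1+\gamma_2)}\asymp M$, $e^{q\gamma_2}\asymp D$ and
$e^{q\hat\gamma_2}\asymp\hat D$.
\end{lemma}

\begin{proof}
The symplectic matrix $T_q(\theta)$ has eigenvalues
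$\zeta_1^{\pm1},\zeta_2^{\pm1}$, where $|\zeta_1|\ge|\zeta_2|\ge1$, and
$q\gamma_j=\int\ln|\zeta_j|\,d\theta$. By Bloch's theorem, $z^q$ is an
eigenvalue exactly when $\det h(z,e^{2\pi i\theta})=0$. Monic quadratics with
the same zero set coincide. Thus, for $Y=2\cos2\pi q\theta$, the numbers
$X_j=\zeta_j+\zeta_j^{-1}$ are the two roots of $X^2+c_1X+c_0$, where
\[
c_1=(\mu_1+\mu_2)Y+A,\quad c_0=\mu_1\mu_2Y^2+BY+C .
\]
Since $|\zeta_j|\asymp\max(1,|X_j|)$, we get
\begin{align*}
|\zeta_1|&\asymp\max(1,|c_1|,|c_0|^{1/2}),\\
|\zeta_1\zeta_2|&\asymp\max(1,|c_1|,|c_0|).
\end{align*}

For a polynomial $c(Y)$ of degree at most two, both $\max_\theta|c|$ and
$\exp\int\ln|c|\,d\theta$ are comparable to the largest modulus of its
coefficients. For the second quantity this follows from Jensen's formula.
Averaging over $\theta$ therefore gives
\[
e^{q(\gamma_1+\gamma_2)}\asymp M,\qquad
e^{q\gamma_1}\asymp\max(\mu_1,|A|,\sqrt M),
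\]
and the ratio of these is $D$. In the dual model, $\mu_1$, $A$ and $M$ become
$1/\mu_2$, $B/\mu_1\mu_2$ and $M/\mu_1\mu_2$. This turns $D$ into $\hat D$.
\end{proof}

If $E$ is in the spectrum of the periodic system, then $P$ has a zero in the
square $[-2,2]^2$. At such a zero,
$|C|\le4(1+\mu_1)(1+\mu_2)+2|A|+2|B|$, so
\begin{equation}\label{eq:square}
M\le20M_0,\qquad \min(D,\hat D)\le20 .
\end{equation}
The second inequality follows from the first by checking the five possible
values of $M_0$ in Eq.~\eqref{eq:D}.

\subsection{Using the Reflection Signature}

For one chain, Chambers' formula and continuity are enough to give
Eq.~\eqref{eq:AA}. For two channels we must also control $A$ and $B$, for
which we have no closed form. The next lemma is the key step. Reflection parity at the
band edges of one chain was used by Avron, van Mouche and Simon \cite{AMS}.
Here the reflection serves as an indefinite metric for real $z$ and $w$, where
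$h$ is not Hermitian.

\begin{lemma}\label{lem:sig}
For any $X_0,s_0\ge2$, each of the functions $P(X,-s)$ and $P(-X,s)$ has a
zero on the union of the two rays
\begin{equation}\label{eq:rays}
\{X\ge X_0,\ s=s_0\}\cup\{X=X_0,\ s\ge s_0\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $RUR=U^\dagger$ and $RVR=V^\dagger$. For real nonzero $z,w$ this
gives $h^\dagger=RhR$, so $Rh$ is Hermitian. Its signature, the number of
positive minus the number of negative eigenvalues, is constant along any path
on which $P\ne0$.

The matrices $RU$ and $RV$ are Hermitian and square to the identity. Because
$q$ is odd, each has exactly one nonzero diagonal entry, and that entry is
$1$. Each therefore has signature $1$.

As $z\to+\infty$ at fixed $w$, the matrix $Rh/z$ tends to $RU\otimes I$, which
has signature $2$. As $w\to-\infty$ at fixed $z$, the matrix $Rh/|w|$ tends to
$-RV\otimes\Lambda$, which has signature $-2$ since $\Lambda>0$. Both limits
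are invertible.

The rays \eqref{eq:rays}, with $Y=-s$, are the image of a path in
$\{z\ge1,\ w\le-1\}$ that joins these two limits. So $P$ vanishes somewhere on
them. Reversing the signs of $z$ and $w$ proves the claim for $P(-X,s)$.
\end{proof}

\begin{lemma}\label{lem:ineq}
(a) Always $D\ge\mu_2/4$.
(b) If $\mu_1\ge1$ and $P$ has a zero in $[-2,2]^2$, then $D\le100\mu_1$.
\end{lemma}

\begin{proof}
The substitution $(X,Y)\to(-X,-Y)$ reverses the signs of $A$ and $B$ and
preserves Lemma~\ref{lem:sig}. We may thus prescribe the sign of one of them.
Write
\begin{gather*}
P(X,-s)=Q+AX-Bs+C,\\
Q=(X-\mu_1s)(X-\mu_2s).
\end{gather*}
We show that if either claim fails, then $P(X,-s)>0$ on a pair of rays
\eqref{eq:rays}, contrary to Lemma~\ref{lem:sig}. Both parts use the
inequality $(x-y)^2+2y^2\ge xy$.

(a) Since $M\ge\mu_1\mu_2\ge\mu_2^2$, the claim can fail only if
$\mu_2|A|>4M$. This forces $\mu_2>4$ and $|A|>4\mu_1$. Take $A>0$ and set
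\[
s_0=\frac{A}{2\mu_1}>2,\qquad X_0=\mu_2s_0>2 .
\]
On the first ray $Q\ge-\mu_1s_0X=-AX/2$, so
\[
Q+AX\ge AX_0/2=A\mu_2s/2 .
\]
On the second ray,
\begin{align*}
Q+AX&\ge\mu_1\mu_2[(s-s_0)^2+2s_0^2]\\
&\ge\mu_1\mu_2s_0s=A\mu_2s/2 .
\end{align*}
On both rays $|C-Bs|\le\frac32Ms<\frac38A\mu_2s$. Hence $P(X,-s)>0$ on both.

(b) Suppose that $D>100\mu_1$. Then $M>10^4\mu_1^2$ and $M>100\mu_1|A|$. The
first four entries of $M_0$ are thus smaller than $M/100$, and
Eq.~\eqref{eq:square} gives $M\le20|B|$. Take $B<0$ and set
\[
s_0=\frac{|B|}{2\mu_1^2}>250,\qquad X_0=\mu_1s_0>250 .
\]
Then $|B|s_0=2X_0^2$, $|A|<2X_0/5$ and $|C|<X_0^2/5$. Consequently
$|AX+C|<\frac35XX_0$ on both rays. On the first ray,
\[
Q+|B|s\ge(X-X_0)^2+2X_0^2\ge XX_0 .
\]
On the second ray $Q\ge-\mu_1sX_0=-|B|s/2$, so
\[
Q+|B|s\ge X_0^2=XX_0 .
\]
Again $P(X,-s)>0$ on both rays.
\end{proof}

\section{Results and Discussion}\label{sec:results}

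From now on $b$ is irrational. We first recall the symmetric model and then
treat the asymmetric one. After that we examine the roles of the coupling, the
energy and the parameter $b$.

\subsection{Symmetric Onsite Energy Model}

For $\lambda_1=\lambda_2=\lambda$, the eigenvectors $|\pm\rangle$ of
$\sigma_x$ separate the system into two AA chains, shifted in energy by
$\pm\tilde t$ \cite{Sil,RD}. Therefore
\begin{equation}
\gamma_1=\max_\pm L_\lambda(E\pm\tilde t),\quad
\gamma_2=\min_\pm L_\lambda(E\pm\tilde t).
\end{equation}
On $\Sigma$ we have $\gamma_2=\ln^+\lambda$, and there is no mobility edge.
However, $\gamma_1$ is positive as soon as one of the two chains has a gap at
$E$, even for $\lambda<1$. This known case shows that $\gamma_1>0$ does not
imply localization.

\subsection{Asymmetric Onsite Energy Model}

For $\lambda_1\ne\lambda_2$ and $\tilde t\ne0$, no rotation of the channels
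separates the system. Nevertheless, each energy has the exponents $\gamma_2$
and $\hat\gamma_2$ of a single AA chain of intermediate strength.

\begin{theorem}\label{thm:main}
Let $b$ be irrational, $\lambda_1\ge\lambda_2>0$ and $\tilde t\in\mathbb R$.
For every real $E$,
\begin{equation}\label{eq:lower}
\gamma_2\ge\ln^+\lambda_2,\qquad\hat\gamma_2\ge\ln^+(1/\lambda_1).
\end{equation}
Moreover, there is a continuous function
$\leff:\Sigma\to[\lambda_2,\lambda_1]$ such that, on $\Sigma$,
\begin{equation}\label{eq:leff}
\gamma_2=\ln^+\leff,\qquad\hat\gamma_2=\ln^+(1/\leff).
\end{equation}
\end{theorem}

\begin{proof}
Choose reduced fractions $p/q\to b$ with $q$ odd. By Lemmas~\ref{lem:exp}
and~\ref{lem:ineq}(a), the approximants satisfy
$\gamma_2\ge\ln\lambda_2-O(1/q)$. The continuity theorem gives the first bound
in Eq.~\eqref{eq:lower}. The second is the same bound for the dual model.

Now let $E\in\Sigma$. The periodic operators converge strongly to $H_\theta$,
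so their spectra contain energies $E_q\to E$. At $E_q$, both $P$ and the dual
polynomial have a zero in $[-2,2]^2$. Equation~\eqref{eq:square},
Lemma~\ref{lem:exp} and continuity yield
\begin{equation}\label{eq:min}
\min(\gamma_2,\hat\gamma_2)=0\quad\text{on }\Sigma .
\end{equation}

If $\lambda_1\ge1$, Lemma~\ref{lem:ineq}(b) gives $\gamma_2\le\ln\lambda_1$ in
the same way. If $\lambda_1<1$, Eqs.~\eqref{eq:lower} and~\eqref{eq:min} give
$\gamma_2=0$. This proves Eq.~\eqref{eq:main}. Applied to the dual model, the
argument gives
\[
\ln^+(1/\lambda_1)\le\hat\gamma_2\le\ln^+(1/\lambda_2).
\]
Hence the continuous function $\leff=e^{\gamma_2-\hat\gamma_2}$ takes values
in $[\lambda_2,\lambda_1]$. Equation~\eqref{eq:leff} follows from
Eq.~\eqref{eq:min}.
\end{proof}

Thus the whole spectrum is extended if $\lambda_1<1$ and localized if
$\lambda_2>1$, whatever the coupling. Mobility edges can occur only for
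$\lambda_2\le1\le\lambda_1$. The uncoupled chains show that neither region can
be enlarged for all $\tilde t$ at once. By continuity, Eq.~\eqref{eq:main}
also holds for a clean second channel, $\lambda_2=0$.

In the localized region, every $E\in\Sigma$ satisfies
\begin{equation}
1/\ln\lambda_1\le\xi\le1/\ln\lambda_2 .
\end{equation}
Along any ray $\lambda_j=1+a_j\delta$ with $a_j>0$, the length $\xi$ is
therefore of order $1/\delta$ as $\delta\to0^+$. The critical exponent is
$\nu=1$, uniformly in $E$, $\tilde t$ and $b$.

The proof uses only that $W$ is real symmetric, so it allows an energy offset
between the channels. It also allows any real positive definite hopping matrix
$\mathsf t$ in place of the identity, which covers unequal and diagonal
hoppings. Indeed, the substitution $\psi\to\mathsf t^{-1/2}\psi$ and a
rotation restore the form \eqref{eq:T}. The numbers $\lambda_1,\lambda_2$ are
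then the eigenvalues of $\mathsf t^{-1}\Lambda$.

\subsection{Influence of Inter-Channel Coupling}

At strong coupling, $\leff$ approaches the mean strength
$\bar\lambda=(\lambda_1+\lambda_2)/2$.

\begin{theorem}\label{thm:strong}
For fixed $\lambda_1,\lambda_2$ and $b$,
\[
\lim_{|\tilde t|\to\infty}\ \sup_{E\in\Sigma}|\leff(E)-\bar\lambda|=0 .
\]
For large $|\tilde t|$, the whole spectrum is therefore extended if
$\lambda_1+\lambda_2<2$ and localized if $\lambda_1+\lambda_2>2$.
\end{theorem}

\begin{proof}
First let $v,v_\perp$ be any orthonormal basis of $\mathbb R^2$. Consider
$W=-\tau vv^T+W'$, where $|\tau|\to\infty$ and $W'$ converges. Then
$T=\tau\Pi+T'$, where $\Pi$ projects onto $e=(v,0)$ and $T'$ converges. Since
$T/\tau\to\Pi$, the continuity theorem gives $\gamma_1-\ln|\tau|\to0$.

Because $\Pi$ has rank one, $\tau^{-1}{\wedge^2}T$ tends to the map
\[
x\wedge y\mapsto\Pi x\wedge T'y+T'x\wedge\Pi y .
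\]
Its range lies in $e\wedge\mathbb C^4$, where it acts as the compression of
$T'$ to $e^\perp$. This compression annihilates $(0,v)$. On the span of
$(v_\perp,0)$ and $(0,v_\perp)$, it is the transfer matrix of a single chain
with onsite term
\begin{equation}\label{eq:onsite}
v_\perp^T[2\cos(2\pi\theta)\Lambda+W']v_\perp .
\end{equation}
By continuity, $\gamma_1+\gamma_2-\ln|\tau|$ tends to the exponent of this
chain, and hence so does $\gamma_2$.

Now take any sequence with $|\tilde t|\to\infty$ and $E\in\Sigma$. Conjugation
by $\sigma_z$ reverses the sign of $\tilde t$. After passing to a subsequence,
we may thus assume that $E-\tilde t$ has a finite limit $E'$. Eliminating the
$|-\rangle$ component by a Schur complement perturbs the AA chain of strength
$\bar\lambda$ by $O(1/\tilde t)$. So $E'$ lies in the spectrum of that chain.

For the direct model, $\tau=2\tilde t$ and $v_\perp=|+\rangle$, and the limit
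of Eq.~\eqref{eq:onsite} is $2\bar\lambda\cos2\pi\theta-E'$. For the dual
model \eqref{eq:dual}, $v_\perp=(\Lambda/\bar\lambda)^{1/2}|+\rangle$, and the
limit is $(2\cos2\pi\theta-E')/\bar\lambda$. These describe the AA chain and
its dual at an energy in the spectrum. Equation~\eqref{eq:AA} gives
$\gamma_2\to\ln^+\bar\lambda$ and $\hat\gamma_2\to\ln^+(1/\bar\lambda)$.
\end{proof}

The limit for $\gamma_2$ does not use the signs of the $\lambda_j$. For
$\lambda_2=-\lambda_1$ it gives $\gamma_2\to0$ on $\Sigma$, however strong the
potentials are. The equal signs assumed in Theorem~\ref{thm:main} are thus
essential.

\subsection{Influence of Energy: The Band Center}

At $E=0$, the main energy studied in Ref.~\cite{P}, an extra symmetry fixes
both exponents.

\begin{theorem}\label{thm:center}
For every $\tilde t$ and every irrational $b$, if $0\in\Sigma$, then
\begin{equation}
\gamma_1(0)=\ln^+\lambda_1,\qquad\gamma_2(0)=\ln^+\lambda_2 .
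\end{equation}
The band center is then extended for $\lambda_1<1$, critical for
$\lambda_2\le1\le\lambda_1$, and localized for $\lambda_2>1$.
\end{theorem}

\begin{proof}
At $E=0$ we have $\sigma_zh(-z,-w)\sigma_z=-h(z,w)$. Since $h$ has even
dimension and $q$ is odd, $P(-X,-Y)=P(X,Y)$. Hence $A=B=0$ for every
approximant.

Put $\Gamma=\gamma_1+\gamma_2$. Lemma~\ref{lem:exp} and continuity give
\begin{align*}
\gamma_2&=\min(\Gamma-\ln\lambda_1,\ \Gamma/2),\\
\hat\gamma_2&=\min\bigl(\Gamma-\ln\lambda_1,\
(\Gamma-\ln\lambda_1\lambda_2)/2\bigr).
\end{align*}
Both are nonnegative, and one of them vanishes by Eq.~\eqref{eq:min}.
Therefore
\[
\Gamma=\max(0,\ln\lambda_1,\ln\lambda_1\lambda_2)
=\ln^+\lambda_1+\ln^+\lambda_2 .
\]
Substituting back gives $\gamma_2=\ln^+\lambda_2$ and
$\hat\gamma_2=\ln^+(1/\lambda_1)$, which proves all the claims.
\end{proof}

The coupling can open a gap at $E=0$, but it cannot otherwise change the
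exponents there. Whenever the band center is localized,
$\xi=1/\ln\lambda_2$. So $\nu=1$ at the boundary $\lambda_2=1$, along
parameters for which $0\in\Sigma$. The critical region agrees, at this energy,
with the numerical picture of Ref.~\cite{Lin}.

Since $\gamma_2>0$ in gaps, Theorem~\ref{thm:center} also shows that, for
$\lambda_1\le1$,
\begin{equation}
\gamma_1(0)>0\quad\Longleftrightarrow\quad0\notin\Sigma .
\end{equation}
The onset of $\gamma_1(0)>0$ found near $\lambda_1+\lambda_2=0.5$ in
Ref.~\cite{P} is therefore the entry of $E=0$ into a gap.

A leading-order estimate, which is not part of the proofs, accounts for the
reported numbers. To first order, the $|\pm\rangle$ chains have gaps of
half-width $\bar\lambda$ at a distance $2|\cos\pi b|$ from their centers. When
$E=0$ lies in these gaps,
\[
\gamma_1(0)\simeq
\frac{\sqrt{\bar\lambda^2-(|\tilde t|-2|\cos\pi b|)^2}}{2|\sin\pi b|}.
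\]
For $|\tilde t|=1$ and $b=(\sqrt5-1)/2$, this has a square-root onset at
$\lambda_1+\lambda_2\simeq0.55$.

\subsection{Effect of the Incommensurate Parameter $b$}\label{sec:b}

The thresholds above do not depend on $b$. Its arithmetic properties enter
only when we pass from exponents to spectral types.

\begin{theorem}\label{thm:type}
Let $\tilde t$ be arbitrary.

(a) Let $\lambda_2>1$. For every irrational $b$ and almost every $\theta$,
there is no absolutely continuous spectrum. For each $\theta$ and almost every
$b$, there is a basis of exponentially decaying eigenvectors.

(b) Let $\lambda_1<1$. For every irrational $b$ and every $\theta$, there are
no eigenvalues. For almost every $(b,\theta)$, the spectrum is purely
absolutely continuous.
\end{theorem}

We use three known results for operators on a strip.

(i) If the smallest exponent is positive at all energies, then there is almost
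surely no absolutely continuous spectrum \cite{KS}.

(ii) Suppose an analytic block Jacobi operator with invertible hopping has its
smallest exponent bounded below by a positive constant, for all energies and
all Diophantine $b$. Then at a fixed phase it has a basis of exponentially
decaying eigenvectors for almost every $b$ \cite[Theorem~1.1]{HS}.

(iii) The density of states measure $\mathcal N$ has no atoms, and the
Thouless formula $\gamma_1+\gamma_2=\int\ln|E-E'|\,d\mathcal N(E')$ holds for
all complex $E$ \cite{CS,KS}.

The proof of (b) adapts the single-chain duality arguments of
Refs.~\cite{Delyon,GJLS} and the gap-opening argument of Refs.~\cite{MP,Puig}.
The extra difficulty with two channels is that a nonresonant Bloch wave may
carry no current.

\begin{proof}
Part (a) follows from Eq.~\eqref{eq:lower}, (i) and (ii). We prove (b) in four
steps.

\emph{Step 1: there are no eigenvalues.} Suppose that $H_\theta\psi=E\psi$
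with $0\ne\psi\in\ell^2$, and let $g(k)=\sum_n\psi_ne^{2\pi ink}$. For almost
every $k$, the sequence $u_m=e^{2\pi im\theta}g(k+mb)$ solves $\hat H_ku=Eu$
and satisfies $\sum_m|u_m|^2/(1+m^2)<\infty$. Since $\hat\gamma_2>0$,
Oseledets' theorem forces such a solution to decay exponentially. But by the
ergodic theorem the mean of $|u_m|^2$ is $\|\psi\|^2>0$, a contradiction.

\emph{Step 2: reduction to $\mathcal N$.} By Eq.~\eqref{eq:lower}, (ii) and
Fubini's theorem, almost every $b$ is Diophantine and has the following
property. For almost every $k$, the operator $\hat H_k$ has an orthonormal
basis of exponentially decaying eigenvectors $u^j(k)$, with eigenvalues
$E_j(k)$. Fix such a $b$ and choose these measurably in $k$.

The unitary duality map
\[
(\mathcal Du)_n(\theta)=\int_0^1\!dk\,e^{2\pi ink}
\sum_mu_m(k)e^{2\pi im(\theta+nb)}
\]
intertwines the families $\hat H_k$ and $H_\theta$, which have the same
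$\mathcal N$. Thus $\mathcal N(Z)=0$ exactly when every set $E_j^{-1}(Z)$ is
Lebesgue null.

Assume for now that $\mathcal N$ is absolutely continuous. Let
$\Psi=\mathcal D(1_Ku^j)$, where $K$ is a set on which $\|u^j(k)\|_{\ell^1}$
is bounded. Applying $H_\theta^r$ to $\Psi(\theta)$ inserts $E_j(k)^r$ into
the integral. The spectral measure between $\Psi(\theta)$ and any lattice
basis vector is therefore the image under $E_j$ of a bounded density, and so
it is absolutely continuous. Countably many such $\Psi$ span a dense subspace,
and hence their values do so for almost every $\theta$. It remains to prove
that $\mathcal N$ is absolutely continuous.

\emph{Step 3: a singular part gives a Bloch wave without current.} The
singular part of $\mathcal N$ is carried by a Lebesgue null set
$Z\subset\Sigma$ on which
\begin{equation}\label{eq:sing}
\mathcal N([E-\epsilon,E+\epsilon])/\epsilon\to\infty
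\quad(\epsilon\to0^+).
\end{equation}
Since there are no atoms, we may remove the countably many gap edges from $Z$.

Suppose that $\mathcal N(Z)>0$. By Lusin's theorem, there are an index $j$ and
a compact set $K$ of positive measure on which $E_j\in Z$ and $u=u^j$ is
continuous. We have
\[
E_j(k')-E_j(k'')=
\frac{\langle u(k'),(\hat H_{k'}-\hat H_{k''})u(k'')\rangle}
{\langle u(k'),u(k'')\rangle}.
\]
As $k',k''\to k$ in $K$, the difference quotient of $E_j$ thus tends to
\[
J(k)=-4\pi\sum_m|u_m(k)|^2\sin2\pi(k+mb).
\]
Near a point where $J\ne0$, the map $E_j|_K$ has a Lipschitz inverse, so that
part of $K$ is null. Hence $J=0$ almost everywhere on $K$. We choose $k\in K$
with $J(k)=0$ such that, for some $c>0$ and all integers $n$,
\begin{equation}\label{eq:dio}
\mathrm{dist}(2k-nb,\mathbb Z)\ge c(1+|n|)^{-2}.
\end{equation}
This is possible because Eq.~\eqref{eq:dio} holds for almost every $k$. Put
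$E=E_j(k)\in Z$.

\emph{Step 4: this energy cannot belong to $Z$.} With $f$ as in
Eq.~\eqref{eq:bloch}, the analytic vector
$F(\theta)=(f(\theta),e^{-2\pi ik}f(\theta-b))$ obeys
$T(\theta)F(\theta)=e^{2\pi ik}F(\theta+b)$. In particular, it never vanishes.

If $F$ and $\bar F$ were parallel at one $\theta$, they would be parallel on a
dense orbit and hence everywhere. Their ratio would be an eigenfunction of the
shift by $b$ with eigenvalue $e^{\pm4\pi ik}$, which Eq.~\eqref{eq:dio}
excludes. So the real $4\times2$ matrix $G=(\mathrm{Re}\,F,\mathrm{Im}\,F)$
has rank two. It satisfies $T(\theta)G(\theta)=G(\theta+b)\rho$, where $\rho$
is a rotation through $\pm2\pi k$. The current $F^\dagger\Omega F$ is
independent of $\theta$, and its average is proportional to $J(k)=0$. Thus
$G^T\Omega G=0$.

In the symplectic frame $(G,-\Omega G(G^TG)^{-1})$, the transfer matrix
becomes
\[
\begin{pmatrix}\rho&\rho S(\theta)\\0&\rho\end{pmatrix},
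\]
with $S$ analytic and symmetric. Adding $G\Xi$ to the second half of the
frame, with $\Xi(\theta)$ symmetric, changes $S$ by
$\Xi(\theta)-\rho^{-1}\Xi(\theta+b)\rho$. We solve for $\Xi$ by Fourier
series. The divisors are $1-e^{2\pi inb}$ for the trace and
$1-e^{2\pi i(nb\pm2k)}$ for the traceless part. By the Diophantine conditions,
an analytic $\Xi$ removes everything except the mean trace. We may therefore
take $S=\kappa I$, with $\kappa$ constant.

If $\kappa=0$, the transfer matrix at $E+i\epsilon$ is within $O(\epsilon)$ of
an isometry. Then $\gamma_1+\gamma_2=O(\epsilon)$ there, and (iii) gives
\[
\int\ln\Bigl(1+\frac{\epsilon^2}{(E-E')^2}\Bigr)d\mathcal N(E')=O(\epsilon).
\]
This contradicts Eq.~\eqref{eq:sing}.

If $\kappa\ne0$, take a small real $\epsilon$ with $\epsilon\kappa<0$, and put
$\delta=|\epsilon|^{1/2}$. We have
$T_{E+\epsilon}=T_E\left(\begin{smallmatrix}I&0\\-\epsilon I&I
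\end{smallmatrix}\right)$. Write the frame coordinates as $(x,\delta y)$, and
let $G_1$ be the upper $2\times2$ block of $G$. Up to $O(\delta^2)$, one step
acts as
\[
x\mapsto\rho(x+\delta\kappa y),\quad
y\mapsto\rho\bigl(y+\delta\,\mathrm{sgn}(\kappa)G_1^TG_1x\bigr).
\]
It increases the form $\kappa\,x\cdot y$ by
\[
\delta\bigl(\kappa^2|y|^2+|\kappa|\,|G_1x|^2\bigr)
+O(\delta^2)(|x|^2+|y|^2).
\]
The lower block of $G(\theta+b)\rho$ is $G_1(\theta)$, so
\[
|G_1(\theta)x|^2+|G_1(\theta+b)\rho x|^2=|G(\theta+b)\rho x|^2 .
\]
Since $G$ has rank two everywhere, two steps increase the form by at least
$c'\delta(|x|^2+|y|^2)$, with $c'>0$ independent of $\theta$.

A bounded solution at energy $E+\epsilon$ is therefore square summable. The
form then tends to zero at both ends, and its monotonicity forces the solution
to vanish. But every energy in $\Sigma$ has a nonzero bounded solution for
some $\theta$. One obtains it as a limit of Bloch solutions of the
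approximants, centered and normalized at their maxima. So
$E+\epsilon\notin\Sigma$ for all small $\epsilon$ of one sign. Thus $E$ is a
gap edge, which contradicts $E\in Z$.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

We have shown that two coupled AA chains obey the Aubry-Andr\'e formula with
an effective strength between $\lambda_2$ and $\lambda_1$. No coupling can
localize two extended chains or delocalize two localized ones. This removes
the weak-coupling assumption from the corresponding results of Ref.~\cite{HS}.
In the extended region it leads to purely absolutely continuous spectrum. At
the band center the phase boundaries are $\lambda_1=1$ and $\lambda_2=1$, with
$\nu=1$, and the line reported in Ref.~\cite{P} marks a spectral gap. The sum
of the strengths does control the transition at strong coupling, where its
critical value is $2$.

Several questions remain open. For $\lambda_2<1<\lambda_1$ and finite
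coupling, we have not located the mobility edges or determined the weight of
the critical energies. We have also not characterized the parameters for which
$0\in\Sigma$. Theorems~\ref{thm:main}--\ref{thm:center} cover every irrational
$b$, including the golden mean. The pure spectral types in
Theorem~\ref{thm:type}, however, are proved only for almost every $b$. Finally,
the signature count extends to more channels, but $P$ then has higher degree,
and we do not know whether Eq.~\eqref{eq:main} survives.

\section*{Data Availability Statement}
This work is analytical and generated no data.

\end{document}
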